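\documentclass[preprint,nofootinbib,aps]{revtex4}
\usepackage{amsmath,bm,slashed}
\newcommand{\nn}{\nonumber}
\newcommand{\LQCD}{\Lambda_{\rm QCD}}
\newcommand{\ns}{\slashed{n}}
\newcommand{\nbs}{\slashed{\bar n}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\title{Extracting $|V_{cb}|$ from Inclusive Semileptonic $B$ Decay
without Tree Level Power Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a weighted integral of the $\bar B\to X_c\ell\bar\nu$ spectrum
whose tree level operator product expansion (OPE) equals $|V_{cb}|^2$ to all
orders in $\LQCD/m_b$. No quark mass or nonperturbative parameter appears, the
charm mass is not expanded in, and a lepton energy cut leaves the prediction
unchanged. The relation is a form of the Adler sum rule and holds at each
$q^2$. Its $\mathcal{O}(\alpha_s)$ correction is obtained analytically and is
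$-7\%$ to $-8\%$ for the cuts considered. Power corrections begin at
$\mathcal{O}(\alpha_s\LQCD^2/m_b^2)$, where the kinetic operator contributes at
most $0.3\%$. Two further moments are shown to depend on only two matrix
elements to all orders of the tree level OPE. They give parameter free tests of
the OPE, and a relation for $m_b^2-m_c^2$ in which the unknown matrix elements
affect $m_b$ at the level of $10\,{\rm MeV}$.
\end{abstract}

\maketitle

\section{Introduction}

The CKM element $|V_{cb}|$ and the bottom quark mass can be determined by
comparing the rate and moments of $\bar B\to X_c\ell\bar\nu$ with the operator
product expansion (OPE) \cite{ope}. The rate is proportional to $m_b^5$, and
each order in $\LQCD/m_b$ brings new hadronic matrix elements. The expansion
must therefore be truncated and its parameters fitted before $|V_{cb}|$ can be
read off.

Trott \cite{trott} calculated the hadronic tensor for this decay at
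$\mathcal{O}(\alpha_s)$ and scanned a family of hadronic mass moments for
observables with reduced dependence on these parameters. In the resulting OPE
testing moments the two leading unknown parameters are numerically suppressed,
while higher order ones are not. The latter also limit the proposed extraction
of $m_b$ to about $50\,{\rm MeV}$.

The tensor has since been extended to $\mathcal{O}(\alpha_s^2\beta_0)$
\cite{aquila} and $\mathcal{O}(\alpha_s\LQCD^2/m_b^2)$ \cite{alberti,alberti2}.
Moments are known at $\mathcal{O}(\alpha_s^2)$ \cite{melnikov} and the width at
$\mathcal{O}(\alpha_s^3)$ \cite{n3lo}. At tree level the expansion has reached
$1/m_b^5$ \cite{mtu,finauri}, where it contains 31 matrix elements.
Reparametrization invariance lowers this number for $q^2$ moments, but new
parameters still appear at each order \cite{rpi}. A recent global analysis
finds $|V_{cb}|=(42.32\pm0.30)\times10^{-3}$, with a poor fit quality for the
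full set of moments \cite{fit}. A determination that does not rely on the fitted
parameters is thus desirable.

In this paper we sum the tree level OPE to all orders for three moments taken
at fixed $q^2$. In the first, every power correction vanishes and the quark
masses drop out, so that it measures $|V_{cb}|^2$ directly. The other two
involve only two matrix elements. We show how to measure all three in the
presence of a lepton energy cut, and we calculate the $\mathcal{O}(\alpha_s)$
correction to the first.

The mechanism is that of the Adler sum rule for neutrino scattering
\cite{adler}, and the proof uses the light front reduction of the Dirac
equation \cite{kogut}. Current algebra was applied to inclusive decays of
infinitely heavy quarks in Ref.~\cite{bdt}. The sum rules at fixed three
momentum \cite{bsuv} receive $1/m_Q^2$ corrections. So does the sum rule of Jin
for $|V_{ub}|$ \cite{jin}, which shares with ours the use of $b$ number
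conservation. Moments at fixed $q^2$ were given through $1/m_b^3$ for a massless
final quark in Ref.~\cite{ggou}, as constraints on shape functions. The first
orders of the cancellation proved here can be seen there and in the
coefficients listed in Ref.~\cite{alberti}. To our knowledge, the all order
relations for the decay spectrum and their use to extract $|V_{cb}|$ and $m_b$
have not been given before.

Section~\ref{tensor} derives the all order relations, the
$\mathcal{O}(\alpha_s)$ correction and the experimental weights.
Section~\ref{moments} applies them to $|V_{cb}|$, to tests of the OPE and to
$m_b$, and discusses the remaining errors. Two appendices contain details of
the calculation.

\section{The Decay Spectrum at Fixed $q^2$}\label{tensor}

\subsection{Hadron Tensor Decomposition}

Let $v$ be the velocity of the $B$ meson and $q$ the momentum of the lepton
pair, and set $\nu=v\cdot q$ and $|{\bf q}|^2=\nu^2-q^2$. Lepton masses and QED
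corrections are neglected. We write
$\vev{O}=\langle\bar B|O|\bar B\rangle/2m_B$. Throughout, $b$ is the full QCD
field with the phase $e^{-im_bv\cdot x}$ removed, so that
\begin{equation}
(\slashed{P}-m_b)\,b=0,\qquad P^\mu=m_bv^\mu+iD^\mu .
\end{equation}
The tree level OPE is the expansion in powers of $iD$ of \cite{mtu,finauri}
\begin{align}
T^{\mu\nu}&=\vev{\bar b\,\gamma^\mu P_L\,S\,\gamma^\nu P_L\,b},\qquad
S=(\slashed{P}-\slashed{q}-m_c)^{-1},\label{T}\\
T^{\mu\nu}&=-g^{\mu\nu}T_1+v^\mu v^\nu T_2
-i\epsilon^{\mu\nu\alpha\beta}v_\alpha q_\beta T_3
+q^\mu q^\nu T_4+(v^\mu q^\nu+q^\mu v^\nu)T_5 ,\label{decomp}
\end{align}
where $P_{L,R}=(1\mp\gamma_5)/2$. The components of $iD$ do not commute, so
Eq.~(\ref{T}) includes any number of soft gluon fields.

At each order in $iD$, $T_i$ is a polynomial in $\nu$ and $q^2$ divided by a
power of
\begin{equation}
u=(m_bv-q)^2-m_c^2=2m_b(\nu_*-\nu),\qquad
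\nu_*=\frac{m_b^2-m_c^2+q^2}{2m_b}.
\end{equation}
For a free quark $T_2=m_b/u$ and $T_3=1/2u$, which fixes our sign convention.
The structure functions are $W_i=-{\rm Im}\,T_i/\pi$ with $u\to u+i0$. Since the
only singularity is the pole at $\nu_*$, the expansion at large $\nu$ and fixed
$q^2$ is, order by order,
\begin{equation}\label{large}
T_i(\nu,q^2)=\text{polynomial in }\nu
-\sum_{k\ge0}\frac{1}{\nu^{k+1}}\int d\nu'\,\nu'^{\,k}\,W_i(\nu',q^2).
\end{equation}
Each moment in this sum is, at every order, a polynomial in $q^2$. It is
therefore enough to calculate it for $q^2<0$.

\subsection{Tree Level Moments to All Orders in $1/m_b$}\label{allorders}

Choose a null vector $n$ with $n\cdot v=1$ and let $\bar n=2v-n$. Define
$P^+=n\cdot P$ and $P^-=\bar n\cdot P$, and let $\perp$ denote components
orthogonal to $n$ and $\bar n$. The operator
$R=1/P^+=1/(m_b+in\cdot D)$ is defined by its expansion in $iD$. We will show
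that, to all orders in the tree level OPE and for any $m_c$ and $q^2$,
\begin{align}
2\int d\nu\,W_2&=1,\label{sr0}\\
2\int d\nu\,W_3&=\frac{\kappa}{2},\label{sr3}\\
2\int d\nu\,\nu\,W_2&=\frac{\kappa}{2}\left(m_b^2-m_c^2+q^2\right)+m_b\,\xi .
\label{sr1}
\end{align}
The two matrix elements
\begin{equation}\label{kappaxi}
\kappa=\vev{\bar b\,R\,\ns\,b},\qquad
\xi=-\tfrac12\vev{\bar b\,[\slashed{P}_\perp,R]\,\ns\,b}
\end{equation}
depend on neither $q^2$ nor $m_c$.

Any $\nu$ and any $q^2<0$ can be reached with
\begin{equation}
q=\nu\,n+q_\perp,\qquad q^2=q_\perp^2 .
\end{equation}
Then $n\cdot q=0$, and Eq.~(\ref{decomp}) gives $T_2=n_\mu n_\nu T^{\mu\nu}$.
With $Q_\perp=P_\perp-q_\perp$, the equation
$(\slashed{P}-\slashed{q}-m)\psi=\eta$ reads
\begin{equation}\label{dirac}
\left[\tfrac12P^+\nbs+\left(\tfrac12P^--\nu\right)\ns
+\slashed{Q}_\perp-m\right]\psi=\eta .
\end{equation}
Introduce the projectors $\Lambda_+=\nbs\ns/4$ and $\Lambda_-=\ns\nbs/4$, whose
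sum is one. Multiplying Eq.~(\ref{dirac}) by $\ns$ gives
\begin{equation}\label{bad}
\Lambda_-\psi=\tfrac12R\left[\ns\eta+(\slashed{Q}_\perp+m)\,\ns\psi\right].
\end{equation}
Multiplying it by $\Lambda_-$ and inserting Eq.~(\ref{bad}) gives
\begin{align}
(H-\nu)\,\ns\psi&=\Lambda_-\eta-\tfrac12(\slashed{Q}_\perp-m)R\,\ns\eta,
\label{good}\\
H&=\tfrac12\left[P^-+(\slashed{Q}_\perp-m)\,R\,(\slashed{Q}_\perp+m)\right].
\end{align}
No covariant derivatives have been reordered, so these equations hold as power
series in $iD$ in an arbitrary gluon field. The operator $H$ does not depend
on $\nu$.

Setting $m=m_c$ and $\eta=\ns\phi$ in Eq.~(\ref{good}) shows that
$\ns S\ns=(H-\nu)^{-1}\ns$. Hence
$T_2=\vev{\bar bP_R(H-\nu)^{-1}\ns P_Lb}$, and comparison with
Eq.~(\ref{large}) yields every moment of $W_2$,
\begin{equation}\label{master}
\int d\nu\,\nu^k\,W_2=\vev{\bar b\,P_R\,H^k\,\ns P_L\,b}.
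\end{equation}
No pseudoscalar can be built from $v$, $n$ and $q_\perp$, so terms that are
left with a single $\gamma_5$ have vanishing matrix elements.

For $k=0$ the right hand side is $\frac12\vev{\bar b\ns b}$. The conserved
current satisfies $\vev{\bar b\gamma^\mu b}=v^\mu$ exactly, and
Eq.~(\ref{sr0}) follows.

For $k=1$, the terms of $H$ linear in $m_c$ contain one Dirac matrix and vanish
between the chiral projectors. The terms linear in $q_\perp$ vanish by
rotational invariance. What remains is
\begin{equation}\label{k1}
2\int d\nu\,\nu W_2=\vev{\bar b\,P_R
\left[P^-+\slashed{P}_\perp R\slashed{P}_\perp+(q^2-m_c^2)R\right]\ns\,b}.
\end{equation}
The field $b$ itself obeys Eq.~(\ref{good}) with $q=0$, $\eta=0$ and $m=m_b$,
that is,
\begin{equation}
\left[P^-+\slashed{P}_\perp R\slashed{P}_\perp\right]\ns b
=\left(m_b^2R-m_b[\slashed{P}_\perp,R]\right)\ns b .
\end{equation}
Inserting this in Eq.~(\ref{k1}) gives Eq.~(\ref{sr1}).

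For $W_3$ we take $\eta$ arbitrary. By Eq.~(\ref{good}), $\ns\psi$ and hence
$\Lambda_+\psi$ are $\mathcal{O}(1/\nu)$, so Eq.~(\ref{bad}) gives
$S=\frac12R\ns+\mathcal{O}(1/\nu)$. If 1 and 2 label the transverse directions,
$T^{12}-T^{21}$ is a fixed multiple of $\nu T_3$. Because
$\gamma^1\gamma^2\ns=\pm i\gamma_5\ns$, its limit at large $\nu$ is a fixed
multiple of $\vev{\bar bR\ns P_Lb}=\kappa/2$. The free quark, for which
$\kappa=1/m_b$, fixes the constant: $\nu T_3\to-\kappa/4$. With
Eq.~(\ref{large}) this proves Eq.~(\ref{sr3}).

The parameter $\kappa$ is the inverse light cone momentum of the $b$ quark,
averaged over the meson. The same average is familiar from the fixed pole in
Compton scattering \cite{bcg} and from heavy quark decay in two dimensional QCD
\cite{thooft}. In Appendix~\ref{expand} we define the standard parameters and
find
\begin{align}
m_b\,\kappa&=1-\frac{\mu_\pi^2}{2m_b^2}+\frac{5\mu_G^2}{6m_b^2}
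+\frac{2\rho_D^3+\rho_{LS}^3}{3m_b^3}+\dots,\nn\\
\xi&=-\frac{\mu_G^2}{3m_b^2}-\frac{2\rho_D^3+\rho_{LS}^3}{3m_b^3}+\dots
\label{expansions}
\end{align}
As a check, the known result through $1/m_b^2$ is \cite{ope,alberti}, in units
$m_b=1$,
\begin{equation}
W_2=\delta(u)+\mu_\pi^2\left[-\nu_*\delta'(u)
+\tfrac23(\nu_*^2-q^2)\,\delta''(u)\right]
+\tfrac13\mu_G^2\,(5\nu_*-2)\,\delta'(u).
\end{equation}
Its first two moments agree with Eqs.~(\ref{sr0}) and (\ref{sr1}). The
coefficient of $\delta(u)$ in $W_3$ is
$\frac12(1-\frac12\mu_\pi^2+\frac56\mu_G^2)$, as Eq.~(\ref{sr3}) requires.

\subsection{$\mathcal{O}(\alpha_s)$ Contribution to $W_2$}\label{oneloop}

Gluon radiation gives $W_2$ a tail that extends beyond the decay region, so a
measured integral must stop at some $\nu_0<\nu_*$. In this subsection $m_b=1$,
and
\begin{equation}
a=\frac{C_F\alpha_s}{2\pi},\quad \rho=m_c^2,\quad s=u+\rho,\quad
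A=1+\rho-q^2,\quad E=1-\nu=\frac{A+u}{2}.
\end{equation}
For $u>0$ we write $W_2=a\,p(u)$. Appendix~\ref{real} shows that
\begin{equation}\label{p}
u\,p(u)=4EJ_0-8uEJ_1+u^2(6E-u)J_2-\left(1+\frac{\rho}{s}\right)^2,
\end{equation}
where
\begin{equation}
J_k=\int_0^1\frac{z^k\,dz}{\chi^{k+1}},\qquad \chi=\chi_0+uz,\qquad
\chi_0=(1-z)(1-q^2z)+\rho z .
\end{equation}
These integrals are elementary:
\begin{gather}
J_0=\frac{1}{2|{\bf q}|}\ln\frac{E+|{\bf q}|}{E-|{\bf q}|},\qquad
J_1=\frac{(\nu-q^2)/s-\nu J_0}{2|{\bf q}|^2},\nn\\
J_2=\frac{(1-q^2)/s^2-J_0-6\nu J_1}{8|{\bf q}|^2}.
\end{gather}
In the basis of Ref.~\cite{trott}, $p$ corresponds to
$(2W_1^1+W_3^1+2W_4^1+W_5^1)/8$, with the normalization fixed by the soft pole.
Both expressions give $1.9668$ at $(\rho,s,q^2)=(0.1,0.5,0)$ and $11.529$ at
$(0.06,0.16,0.16)$.

The integral over the tail converges, and is also evaluated in
Appendix~\ref{real}:
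\begin{align}
\Delta(u)\equiv\int_u^\infty du'\,p(u')
={}&1+\frac{\rho}{s}+4\ln u-3\ln s-\left(\frac{5A}{2}+2u\right)J_0
+u\left(\frac{3A}{2}+u\right)J_1\nn\\
&+2A\int_0^1\frac{dz}{\chi_0}\ln\left(1+\frac{\chi_0}{uz}\right).
\label{Delta}
\end{align}

We now show that this is the entire correction. The soft and virtual terms are
given in Eq.~(2.15) of Ref.~\cite{alberti}. In our notation they state that the
$\mathcal{O}(\alpha_s)$ part of $\int^{u}du'\,W_2$, including the threshold,
behaves for $u\to0$ as
\begin{equation}\label{virtual}
2a\left[(AJ_0-2)\ln u-1+\frac32\ln\rho+\frac54AJ_0
+A\int_0^1\frac{dz}{\chi_0}\ln\frac{z}{\chi_0}\right].
\end{equation}
This coincides term by term with the $u\to0$ limit of $-a\Delta(u)$. The two
functions also have the same derivative $a\,p(u)$, so they are equal for all
$u$. Thus the one loop correction integrated over the whole cut vanishes, as
the Adler sum rule demands, and only the hard radiation beyond $\nu_0$ is lost.

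The kinetic operator is included by reparametrization invariance
\cite{manohar}. At any order in $\alpha_s$ it adds to the partonic $W_2$ the
term
\begin{equation}
\frac{\mu_\pi^2}{2}\left[\frac53W_2-\frac{14}{3}\nu\,W_2'
+\frac43|{\bf q}|^2W_2''\right]
=\mu_\pi^2\,\frac{d}{du}\left[-\frac53\nu\,W_2+\frac23|{\bf q}|^2W_2'\right],
\end{equation}
where primes denote $d/du$ at fixed $q^2$ and we used $d\nu/du=-1/2$. Only the
boundary term survives the integration, and we obtain
\begin{equation}\label{nlo}
2\int_{\nu_0}d\nu\,W_2=1-a\left[\Delta+\mu_\pi^2\,c_\pi\right],\qquad
c_\pi=\frac53\nu\,p-\frac23|{\bf q}|^2p',
\end{equation}
with $\Delta$ and $c_\pi$ evaluated at $\nu=\nu_0$.

\subsection{Lepton Tensor and Phase Space}\label{weights}

Contraction with the lepton tensor gives \cite{ope}
\begin{equation}\label{rate}
\frac{d^3\Gamma}{dq^2\,d\nu\,dE_\ell}=\frac{G_F^2|V_{cb}|^2}{2\pi^3}
\left\{q^2W_1+\left[2E_\ell(\nu-E_\ell)-\frac{q^2}{2}\right]W_2
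+q^2(2E_\ell-\nu)W_3\right\}.
\end{equation}
At fixed $q^2$ and $\nu$ this is a quadratic polynomial in $E_\ell$, to all
orders in QCD. Its coefficients can be isolated with Legendre polynomials, as is
done for angular observables \cite{turczyk,groote}. Any subinterval of $E_\ell$
serves equally well for this purpose, which allows us to include a cut
$E_\ell\ge E_\ell^{\rm min}$ exactly. Define
\begin{gather}
E_+=\frac{\nu+|{\bf q}|}{2},\qquad
E_-=\max\left(E_\ell^{\rm min},\frac{\nu-|{\bf q}|}{2}\right),\nn\\
h=E_+-E_-,\qquad \zeta=\frac{2E_\ell-E_+-E_-}{h},
\end{gather}
and the event weights
\begin{align}
w_2&=-\frac{30\pi^3}{G_F^2}\,\frac{3\zeta^2-1}{h^3},\nn\\
w_3&=\frac{6\pi^3}{G_F^2\,q^2}\left[\frac{2\zeta}{h^2}
+5(\nu-E_+-E_-)\frac{3\zeta^2-1}{h^3}\right].
\end{align}
A quadratic function $f(E_\ell)$ on $[E_-,E_+]$ satisfies
$\int dE_\ell\,(3\zeta^2-1)f=h^3f''/30$ and $\int dE_\ell\,\zeta f=h^2f'/6$,
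with $f'$ taken at the midpoint. Applying this to Eq.~(\ref{rate}) gives
\begin{align}
M_k(q^2)&\equiv\int_{\nu_0}d\nu\,\nu^k\int_{E_-}^{E_+}dE_\ell\;w_2\,
\frac{d^3\Gamma}{dq^2d\nu\,dE_\ell}
=2|V_{cb}|^2\int_{\nu_0}d\nu\,\nu^kW_2,\label{Mk}\\
N(q^2)&\equiv\int_{\nu_0}d\nu\int_{E_-}^{E_+}dE_\ell\;w_3\,
\frac{d^3\Gamma}{dq^2d\nu\,dE_\ell}
=2|V_{cb}|^2\int_{\nu_0}d\nu\,W_3 .\label{N}
\end{align}
The weights contain only $G_F$ and measured momenta, and the right hand sides do
not depend on $E_\ell^{\rm min}$. We require $\sqrt{q^2}<\nu_0<\nu_*$ and
$E_\ell^{\rm min}<E_+(\nu_0)$, so that $h$ stays positive, and for $N$ also
$q^2>0$. The condition $\nu>\nu_0$ is an upper cut on the hadronic mass,
$m_X^2<m_B^2-2m_B\nu_0+q^2$.

\section{Moments at Fixed $q^2$}\label{moments}

\subsection{A Moment to Measure $|V_{cb}|$}

Combining Eqs.~(\ref{sr0}), (\ref{nlo}) and (\ref{Mk}) gives our main result,
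\begin{equation}\label{main}
M_0(q^2)=|V_{cb}|^2\left[1-\frac{C_F\alpha_s}{2\pi}
\left(\Delta+\frac{\mu_\pi^2}{m_b^2}\,c_\pi\right)
+\mathcal{O}\!\left(\alpha_s^2,\;\alpha_s\frac{\mu_G^2}{m_b^2},\;
\alpha_s\frac{\LQCD^3}{m_b^3}\right)\right].
\end{equation}
There is no term of order $\alpha_s^0\LQCD^n$ for any $n>0$. In particular, all
31 matrix elements of Refs.~\cite{mtu,finauri} have vanishing tree level
coefficients. The terms enhanced by inverse powers of $m_c$, which appear in
the width at $\mathcal{O}(\LQCD^5/m_b^3m_c^2)$, are also absent.
Equation~(\ref{main}) may be averaged over $q^2$ and $\nu_0$ with any normalized
weight, so finite bins and smooth cuts are allowed.

Table~\ref{tab} evaluates Eq.~(\ref{main}) with $\nu_0$ fixed by
$|{\bf q}|>0.2\,m_b$. For illustration we take $m_b=4.6\,{\rm GeV}$,
$m_c/m_b=1/4$, $m_B=5.28\,{\rm GeV}$, $\mu_\pi^2=0.45\,{\rm GeV}^2$ and
$\alpha_s=0.22$. The entries apply for any $E_\ell^{\rm min}<0.9\,{\rm GeV}$.

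\begin{table}[h]
\begin{tabular}{|ccc||ccc|c|}
\hline\hline
\ $q^2/m_b^2$\ &\ $\nu_0/m_b$\ &\ $m_X^{\rm max}$ (GeV)\ &
\quad$p$\quad&\quad$\Delta$\quad&\quad$c_\pi$\quad&\ $M_0/|V_{cb}|^2$\ \\
\hline
0    & 0.2 & 4.26 & 1.48 & 1.43 & 0.60 & 0.933\\
0.05 & 0.3 & 3.79 & 2.20 & 1.58 & 1.32 & 0.925\\
0.12 & 0.4 & 3.31 & 3.47 & 1.73 & 2.81 & 0.916\\
\hline
\end{tabular}
\caption{Coefficients of the perturbative terms and the predicted value of
$M_0$.\label{tab}}
\end{table}

The whole kinetic contribution is $0.06\%$, $0.13\%$ and $0.28\%$ in the three
rows, and its effect on $|V_{cb}|$ is half as large. The $\alpha_s\mu_G^2$ term
can be obtained from the tensor of Ref.~\cite{alberti2}. We have not evaluated
it, and dimensional analysis suggests a similar size.

The quark masses enter only at $\mathcal{O}(\alpha_s)$, so the choice of mass
scheme matters only at $\mathcal{O}(\alpha_s^2)$. A $1\%$ change of $\nu_0/m_b$
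changes $M_0/|V_{cb}|^2$ by $0.02\,a\,p\,\nu_0/m_b$, which is at most $0.13\%$
in the table. For comparison, the factor $m_b^5$ turns a $1\%$ change of $m_b$
into $5\%$ in the width. The weak dependence on $m_c$ is explicit in the limit
$q^2=0$, $\nu_0\to0$, where Eq.~(\ref{Delta}) becomes
\begin{equation}
\Delta=2\,\frac{1+\rho}{1-\rho}\left[\frac{\pi^2}{6}-{\rm Li}_2(\rho)\right]
+4\ln(1-\rho)-\frac{9+2\rho+\rho^2}{4}.
\end{equation}
This equals $1.040$, $1.044$ and $1$ for $\rho=0$, $1/16$ and $1$.

The largest error that we can estimate is perturbative. Varying $\alpha_s$
between $0.18$ and $0.29$, roughly $m_b/2<\mu<2m_b$, moves the extracted
$|V_{cb}|$ by about $1\%$. At this order, therefore, the total precision does
not yet match the $0.7\%$ quoted in Ref.~\cite{fit}. The missing term needs no
hadronic input. Since $M_0$ is an infrared safe weighted rate, the
$\mathcal{O}(\alpha_s^2)$ correction can be obtained from the fully differential
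calculation of Ref.~\cite{melnikov}.

Two further limitations should be kept in mind. First, Eq.~(\ref{sr0}) is a
statement about every order of the OPE, and it does not bound violations of
quark-hadron duality. Duality is needed near $m_X^{\rm max}$, which is why the
table is restricted to low $q^2$, where the cut lies above $3\,{\rm GeV}$.
Second, the weights require $q$ to be reconstructed, and they cost statistics
because they change sign. For $q^2\to0$ at fixed $\nu$ and without a lepton cut,
the distribution is proportional to $1-\zeta^2$, and $n_{\rm ev}$ events
determine the mean of $w_2$ with relative error $\sqrt{18/(7n_{\rm ev})}$. The
error grows when $h$ becomes small. We know of no measurement of $M_0$, and so
we quote no value of $|V_{cb}|$.

\subsection{OPE Testing Moments}

The testing moments of Refs.~\cite{trott,bauertrott} are found by tuning powers
and cuts until the leading nonperturbative coefficients are small.
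Section~\ref{allorders} gives relations in which all tree level coefficients
vanish identically:
\begin{equation}\label{tests}
\frac{dM_0}{dq^2}=0,\qquad \frac{dN}{dq^2}=0,\qquad
\frac{dM_1}{dq^2}=N,\qquad
\left(\frac{d}{dq^2}\right)^{k+1}M_k=0 .
\end{equation}
The first three follow from Eqs.~(\ref{sr0})--(\ref{sr1}). For the last, $H$ is
quadratic in $q_\perp$, so Eq.~(\ref{master}) has degree at most $2k$ in
$q_\perp$. By rotational invariance it is a polynomial of degree at most $k$ in
$q^2$.

Within the OPE these relations are violated only by radiative corrections. At
leading power, with pole masses and $m_b=1$,
\begin{equation}\label{Mkpert}
\frac{M_k}{|V_{cb}|^2}=\nu_*^k\left[1-a\Delta(u_0)\right]
+a\int_0^{u_0}du\,p(u)\left[\left(\nu_*-\frac u2\right)^k-\nu_*^k\right],
\end{equation}
where $u_0=2(\nu_*-\nu_0)$. The correction to $N$ is the corresponding integral
of the one loop $W_3$ of Refs.~\cite{trott,aquila}. As an example,
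Table~\ref{tab} gives
\begin{equation}
\frac{M_0(0.12\,m_b^2)}{M_0(0)}=0.983^{+0.003}_{-0.006},
\end{equation}
where the error is from the variation of $\alpha_s$. The error from tree level
matrix elements, which is between $0.3\%$ and $1.9\%$ for the hadronic testing
moments of Ref.~\cite{trott}, is zero here. Measuring the dependence of $M_0$ on
$q^2$ and $\nu_0$ would test duality in the same observable that determines
$|V_{cb}|$.

The proof used only the $b$ number of the initial state, parity and rotational
invariance. Equation~(\ref{sr0}) therefore also holds for $\bar B_s$ and for
spin averaged $\Lambda_b$ decays. It holds for $b\to u$ as well, where the
partonic structure functions are known to $\mathcal{O}(\alpha_s^3)$
\cite{chen}.

\subsection{Moments to Measure $m_b$}

Both $|V_{cb}|$ and the overall factor $\kappa$ cancel in the ratio of
Eqs.~(\ref{sr1}) and (\ref{sr3}). To all orders of the tree level OPE,
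\begin{equation}\label{mass}
\frac{M_1(q^2)}{N(q^2)}-q^2=m_b^2-m_c^2+\frac{2m_b\,\xi}{\kappa}.
\end{equation}
The commutator in $\xi$ is proportional to the gluon field strength, so the
motion of the $b$ quark by itself produces no correction at any order. With
Eq.~(\ref{expansions}),
\begin{equation}
\frac{2m_b\,\xi}{\kappa}=-\frac23\mu_G^2
-\frac{2\,(2\rho_D^3+\rho_{LS}^3)}{3m_b}
+\mathcal{O}\!\left(\frac{\LQCD^4}{m_b^2}\right).
\end{equation}

To estimate the error we vary both third order parameters by
$\pm0.125\,{\rm GeV}^3$, the dimensional estimate used in Ref.~\cite{trott}.
This shifts $m_b$ by at most $6\,{\rm MeV}$. A variation of $\mu_G^2$ by
$\pm0.07\,{\rm GeV}^2$ around the value given by the $B^*$--$B$ splitting
shifts it by $5\,{\rm MeV}$. The error from tree level matrix elements is thus
about $10\,{\rm MeV}$, compared with $50\,{\rm MeV}$ in Ref.~\cite{trott}, and
no fit of these parameters is needed.

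This estimate does not include perturbative errors. An extraction must add the
radiative corrections described above and use short distance masses. In
addition, Eq.~(\ref{mass}) needs $m_c$ as an input, with
$\delta m_b=(m_c/m_b)\,\delta m_c$, whereas Ref.~\cite{trott} eliminates $m_c$
through an expansion in $1/m_c$. Alternatively one can use $2N/M_0=\kappa$,
which depends on $\mu_\pi^2$ but is independent of $m_c$ to all orders at tree
level.

\section{Conclusions}

We have summed the tree level OPE for three moments of the
$\bar B\to X_c\ell\bar\nu$ structure functions at fixed $q^2$, and have given
weights that measure them in the presence of a lepton energy cut. The moment
$M_0$ equals $|V_{cb}|^2$ up to radiative corrections. This removes from the
extraction the factor $m_b^5$, the fit of tree level matrix elements and the
truncation of the tree level expansion. The other two moments determine
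$m_b^2-m_c^2$ with a small hadronic correction and provide tests of the OPE.

The $\mathcal{O}(\alpha_s)$ and $\mathcal{O}(\alpha_s\mu_\pi^2/m_b^2)$
corrections to $M_0$ were calculated. A determination of $|V_{cb}|$ below the
percent level requires the $\mathcal{O}(\alpha_s^2)$ and
$\mathcal{O}(\alpha_s\mu_G^2/m_b^2)$ terms, both accessible from existing
calculations, and a measurement of the weighted spectrum.

\appendix

\section{Expansion of $\kappa$ and $\xi$}\label{expand}

For the field $b$, Eq.~(\ref{bad}) reads
$\Lambda_-b=\frac12R(\slashed{P}_\perp+m_b)\ns b$. The conjugate of
$\vev{\bar b\Lambda_-b}$ is $\vev{\bar b\Lambda_+b}$, and total derivatives
vanish in forward matrix elements. Adding the two gives the exact relation
\begin{equation}\label{sigma}
\xi=\vev{\bar bb}-m_b\,\kappa .
\end{equation}

Write $k=iD$, $k_0=v\cdot k$, $m=m_b$ and $[O]=\vev{\bar b\,O\,b}$. We use the
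covariant definitions
\begin{gather}
\mu_\pi^2=-[k^2],\qquad \mu_G^2=[-i\sigma^{\alpha\beta}k_\alpha k_\beta],\nn\\
\rho_D^3=[k_\alpha k_0k^\alpha],\qquad
\rho_{LS}^3=[-i\sigma^{\alpha\beta}k_\alpha k_0k_\beta],
\end{gather}
and abbreviate $e=(\mu_G^2-\mu_\pi^2)/2m^2$ and $r=\rho_D^3+\rho_{LS}^3$. The
chromomagnetic parameter defined with spatial derivatives is $\mu_G^2+r/m$ at
this order.

The equation of motion gives $\slashed{k}b=m(1-\slashed{v})b$ and
$k_0b=-\slashed{k}\slashed{k}b/2m$. Applying it to
$[\slashed{k}\slashed{k}]=2m^2e$ and $[\slashed{k}k_0\slashed{k}]=r$, with
$[\slashed{v}]=1$, we find
\begin{equation}
[1]=1+e,\quad [\slashed{k}]=me,\quad
[\slashed{v}k_0]=-me-\frac{r}{2m^2},\quad
[\slashed{k}k_0]=[k_0\slashed{k}]=\frac{r}{2m}.
\end{equation}
Next, $m\kappa=1-A_1/m+A_2/m^2-A_3/m^3+\dots$ with $A_j=[\ns(n\cdot k)^j]$.
Decomposing the symmetric tensors in terms of $v^\mu$ and $g^{\mu\nu}$ gives
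\begin{align}
A_1&=\tfrac13\left(4[\slashed{v}k_0]-[\slashed{k}]\right)
=-\frac53me-\frac{2r}{3m^2},\nn\\
A_2&=2[\slashed{v}k_0^2]
-\tfrac13[\slashed{v}k^2+\slashed{k}k_0+k_0\slashed{k}]
=\frac{\mu_\pi^2}{3}-\frac{r}{3m}+\mathcal{O}(1/m^2),\nn\\
A_3&=-\frac{\rho_D^3}{3}+\mathcal{O}(1/m).
\end{align}
The last line uses the leading order form
$[k_\alpha k_\mu k_\beta]=\frac13\rho_D^3(g_{\alpha\beta}-v_\alpha v_\beta)v_\mu$.
These values and Eq.~(\ref{sigma}) give Eq.~(\ref{expansions}).

\section{Real Emission}\label{real}

We set $m_b=1$ and first take $q^2=-{\bf q}_\perp^2<0$ with $n\cdot q=0$. In
light front perturbation theory \cite{lepage}, the current $\bar c\,\ns P_Lb$
turns a bare $b$ quark of negative helicity into a bare $c$ quark of the same
helicity and shifts its transverse momentum. The amplitude to produce $cg$ is
then the $b\to bg$ wave function minus the $c\to cg$ wave function.

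Let the gluon have momentum fraction $x$. Let its relative transverse momentum
be $x\bm l$ in the final state and $x\bm l_b$ in the initial state, with
$\bm l_b=\bm l-{\bf q}_\perp$. Set $D=\bm l^2+\rho$ and $D_b=\bm l_b^2+1$. The
helicity conserving amplitudes interfere. The two helicity flip amplitudes have
different external helicities and do not. With the standard wave functions, the
emission probability relative to the tree level is
\begin{equation}\label{lf}
\frac{a}{\pi}\,dx\,d^2l\left\{\frac{1+(1-x)^2}{x}
\left(\frac{\bm l_b}{D_b}-\frac{\bm l}{D}\right)^2
+x\left(\frac{1}{D_b^2}+\frac{\rho}{D^2}\right)\right\},\qquad
u=\frac{xD}{1-x}.
\end{equation}
The squared difference equals $A/(DD_b)-1/D_b^2-\rho/D^2$.

Now put $x=ut$ and $D=1/t-u$, so that $dx\,dD=D\,du\,dt$ and $0<t<1/s$. With
$Y^2=1+4\nu t+4|{\bf q}|^2t^2$, the azimuthal averages of $1/D_b$ and $1/D_b^2$
are $t/Y$ and $t^2[1+2(\nu-q^2)t]/Y^3$. Hence
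\begin{equation}\label{tint}
u\,p=\int_0^{1/s}dt\left\{A\,\frac{1+(1-ut)^2}{Y}
-2(1-ut)^2\,\frac{1+2(\nu-q^2)t}{Y^3}-2\rho\right\}.
\end{equation}
The second fraction is the derivative of $(Et-\frac12)/Y$, which runs from
$-\frac12$ to $\frac12$. We integrate by parts and substitute $t=z/\chi$, for
which $dt/Y=dz/\chi$. This gives Eq.~(\ref{p}).

The result continues to the decay region. At fixed $u>0$, the only angle
dependent denominator in the covariant cut diagrams is proportional to
$E-|{\bf q}|\cos\theta$, where $\theta$ is the gluon angle in the $cg$ rest
frame. It cannot vanish for $q^2<1$, since $E>0$ and $E^2-|{\bf q}|^2=s>0$. The
cut is therefore analytic in $q^2$ there. So is Eq.~(\ref{p}), because
$\chi>0$.

To integrate over the tail, use $x=uz/\chi$ and $2E=A+u$ to write
\begin{equation}
p=-\left(\frac4u-\frac3s-\frac{\rho}{s^2}\right)
+\int_0^1dz\,\frac{A\,(2-4x+3x^2)}{u\chi}
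+\int_0^1dz\,\frac{2\chi_0^2}{\chi^3}.
\end{equation}
At fixed $z$ we have $du/(u\chi)=dx/(x\chi_0)$ and $1-x=\chi_0/\chi$. For
$U\to\infty$, the integrals of the three terms from $u$ to $U$ are
\begin{gather}
-\ln U+4\ln u-3\ln s+\frac{\rho}{s},\nn\\
A\int_0^1dz\left[-\frac{2\ln x}{\chi_0}-\frac{5-3x}{2\chi}\right],\qquad
\ln U+1-\int_0^1dz\,\frac{x(2-x)}{z}.
\end{gather}
The logarithms of $U$ cancel, and the sum is Eq.~(\ref{Delta}).

\end{document}
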